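# A Short Construction of Low Complexity Steiner Spanners in Trees and Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of a geodesic spanner is the total number of segments in its links. De Berg, Ophelders, Parada, Staals, and Wulms showed that, for $n$ sites in a simple polygon with $m$ vertices, $k$ Steiner points suffice for a $2\sqrt2\,t$-spanner of complexity $O(m(n/k)^{1/t}(\log k)^{1+1/t}+n\log^2 n)$. They derive this from a $2t$-spanner for edge-weighted trees and forests. We give a short, self-contained proof of these results, with the same sizes and running times. For trees, one greedy pass places the Steiner points. For polygons, the dual trees of the vertical and horizontal decompositions replace the shortest path trees and the case analysis that comes with them. The argument also lowers the spanning ratio in a simple polygon to $(8/\pi+\varepsilon)t$.

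## 1 Introduction

Let $S$ be a set of $n$ point *sites* in a space with metric $d$. A graph $\mathcal G$ on $S$, whose *links* are weighted by $d$, is a *$t$-spanner* if $d_{\mathcal G}(p,q)\le t\,d(p,q)$ for all $p,q\in S$. Its *size* is its number of links. If the sites lie in a simple polygon $P$ with $m$ vertices, the link $(p,q)$ is the shortest path $\pi(p,q)$ in $P$, and $d(p,q)$ is its length. Abam, Adeli, Homapour, and Asadollahpoor [1] gave a $(\sqrt{10}+\varepsilon)$-spanner of size $O(n\log^2n)$ in this setting. Abam, de Berg, and Seraji [2] reached spanning ratio $2+\varepsilon$ with size $O(n\log n)$, and Bhore et al. [6] reduced the size to $O(n)$.

These bounds ignore that one link may have $\Theta(m)$ segments. De Berg, van Kreveld, and Staals [4] therefore introduced the *complexity* of a spanner: the number of segments, summed over all links. For each integer constant $t\ge1$ they construct a $2\sqrt2\,t$-spanner of complexity $O(mn^{1/t}+n\log^2n)$.

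**Problem Statement.** De Berg, Ophelders, Parada, Staals, and Wulms [5] allow up to $k$ further points of the space, called *Steiner points*, as vertices of $\mathcal G$. Only distances between sites have to be approximated. For a tree or forest with $m$ vertices they obtain a $2t$-spanner of complexity $O(m(n/k)^{1/t}+n\log(n/k))$, and from it the polygon bound in the abstract.

Their proof has two difficult steps. The first partitions a tree, by means of a coloring and five lemmas, into subtrees that each contain at most five Steiner points. The second shows, by a case analysis, that a shortest path in $P$ uses only vertices of the right part of a shortest path tree. The proof also imports from [4] a spanner without Steiner points, a projection lemma that gives the factor $\sqrt2$, and several algorithms.

**Our Contributions.** We prove the tree and forest theorems of [5] (Theorem 3) and its simple polygon theorem (Theorem 8), without assuming any result of [4] or [5]. Two observations remove the difficult steps.

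1. A subtree may contain many Steiner points, as long as they count towards its size. A greedy partition then suffices.
2. A shortest path in $P$ moves without backtracking through the tree of vertical chords and through the tree of horizontal chords. This one fact gives both the factor $\sqrt2$ and the bound on the number of bends.

Several ingredients come from earlier work. The recursion on vertical chords is from [1, 4], and Lemma 1 is essentially the construction of [4]. Cutting a tree at Steiner points, and using them only in the top $\log k$ levels of the recursion, are ideas of [5]. Greedy tree partitioning is classical [14], and the notion of load appears in [8, 17]. Bandelt, Chepoi, and Eppstein [3] describe the $L_1$ metric of a rectilinear polygon by two trees. Lemma 4 is the analogue for any simple polygon, and is close to the fact that Euclidean shortest paths are also $L_1$-shortest [12].

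We do not revisit the other results of [5]: the lower bounds, NP-hardness, and the relaxed spanners (whose links need not be shortest paths), including those for polygons with holes.

**Organization.** Section 2 treats trees and forests, Section 3 treats simple polygons, and Section 4 lists open questions. Throughout, $t\ge1$ is an integer constant, and $\log x$ means $\max\{1,\log_2x\}$. As in [5], the output size $K$ is the size of the spanner if links are reported by their endpoints, and its complexity if they are reported as paths. Appendix A is needed only for the second kind of output.

## 2 Steiner spanners for trees

Let $T$ be a tree with $m$ vertices and non-negative edge weights. The sites may be any $n$ of its vertices, for instance the leaves. A link *uses* the edges on the path between its endpoints, and its complexity is the number of these edges. The *load* of a spanner is the largest number of links that use one edge. A spanner of load $L$ thus has complexity at most $mL$.

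We use that a tree with non-negative vertex weights has a *centroid*: a vertex whose removal leaves components that each have at most half the total weight. It can be found in linear time.

### 2.1 A spanner without Steiner points

**Lemma 1.** *Let $T$ be a tree with $\nu$ vertices, some of which are called terminals. In $O(\nu\log\nu)$ time we can build a $2t$-spanner on the terminals, without Steiner points, of size $O(\nu\log\nu)$ and load $O(\nu^{1/t})$.*

*Proof.* Root $T$ at a centroid $c$ for unit vertex weights, list the terminals in preorder, and let $N=\lceil\nu^{1/t}\rceil$. Repeat the following for $t$ rounds. Split the list into groups of $N$ consecutive terminals, of which the last may be smaller. In each group, choose a terminal closest to $c$, link the others to it, and remove those others from the list. Since $N^t\ge\nu$, at most one terminal survives all rounds. Then recurse on the components of $T-c$.

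One step takes $O(\nu)$ time and adds fewer than $\nu$ links. The recursion has depth $O(\log\nu)$, which gives the size and the running time.

A terminal $p$ reaches the survivor by at most $t$ links, and no terminal on the way is farther from $c$ than $p$. Each of these links therefore has length at most $2d(p,c)$. If the path between terminals $p$ and $q$ contains $c$, then
$$d_{\mathcal G}(p,q)\le 2t\,d(p,c)+2t\,d(c,q)=2t\,d(p,q).$$
Otherwise $p$ and $q$ lie in one component of $T-c$, and the bound holds by induction.

Finally, fix an edge $e$. In every round the terminals below $e$ are consecutive in the list, so at most two groups have terminals on both sides of $e$. Only the links of these groups can use $e$. Over the $t$ rounds, this gives at most $2t(N-1)\le2t\nu^{1/t}$ links. As $e$ lies in at most one component of $T-c$, the load is at most $\sum_{i\ge0}2t(\nu/2^i)^{1/t}=O(\nu^{1/t})$. ∎

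### 2.2 Adding Steiner points

**Spanner construction.** Fix an integer $b\ge2$, and assume $n\ge2$. Repeatedly delete leaves that are not sites. Then suppress the degree-two vertices that are not sites, adding the weights of the merged edges. This changes neither distances nor loads, and it leaves fewer than $2n$ edges. Root the resulting tree arbitrarily.

While at least $b$ edges remain, take a lowest vertex $v$ with at least $b$ edges below it, and place a Steiner point at $v$. For each child of $v$, the subtree of that child together with its edge to $v$ forms a *piece*. Delete everything below $v$, and continue. What remains at the end is the last piece.

Apply Lemma 1 to every piece, with the sites and Steiner points in that piece as terminals. Let $\mathcal G$ be the union of these spanners.

**Lemma 2.** *Let $\beta=\min\{b,n\}$. The graph $\mathcal G$ is a $2t$-spanner with fewer than $2n/b$ Steiner points, all at vertices of $T$. It has size $O(n\log\beta)$ and load $O(\beta^{1/t})$, and its links can be found in $O(m+n\log\beta)$ time.*

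*Proof.* Each Steiner point causes the deletion of at least $b$ edges, so there are fewer than $2n/b$. Since $v$ is lowest, each of its children has at most $b-1$ edges below it. Every piece thus has at most $\min\{b,2n\}$ edges, and the pieces partition the edges. They are found by one postorder traversal that counts the remaining edges below each vertex. Lemma 1 now gives the load, and summing over the pieces gives the size and the running time.

Two pieces can meet only in a Steiner point. The path between two sites therefore splits into subpaths that each join two terminals of one piece. The graph $\mathcal G$ approximates each subpath within a factor $2t$, and hence also the whole path. ∎

A spanner for a forest consists of a spanner for each of its trees.

**Theorem 3.** *Given an edge-weighted tree or forest with $m$ vertices and $n$ sites, and an integer $1\le k\le n$, one can compute in $O(m+n\log(n/k)+K)$ time a $2t$-spanner that has at most $k$ Steiner points, size $O(n\log(n/k))$, and complexity $O(m(n/k)^{1/t})$.*

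*Proof.* Apply Lemma 2, with the same value $b=\lceil2n/k\rceil$, to every tree that has at least two sites. This uses at most $2n/b\le k$ Steiner points, and the other bounds add up over the trees. To report a link as a path, move the deeper of its endpoints to its parent until the two meet. ∎

## 3 Steiner spanners in simple polygons

Let $P$ be a simple polygon with $m$ vertices. Shortest paths in $P$ are unique, and they bend only at vertices of $P$ [15].

A *vertical chord* is a connected component of the intersection of $P$ with a vertical line. The vertical chords that contain a site or a vertex of $P$ cut $P$ into $O(m+n)$ trapezoids, some of which may be triangles. Let $\mathcal V$ be the graph with these chords as nodes and with one edge for each trapezoid, whose length is the width of that trapezoid. A chord through the interior of a trapezoid separates $P$, so $\mathcal V$ is a tree.

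We regard each edge as a line segment, so that the points of $\mathcal V$ are exactly the vertical chords. Write $V(u)$ for the vertical chord through $u\in P$, and $d_x(u,v)$ for the distance between $V(u)$ and $V(v)$ in $\mathcal V$. Define $\mathcal H$, $H(u)$, and $d_y$ in the same way from horizontal chords, and let $d_1=d_x+d_y$.

**Lemma 4.** *The path $\pi(p,q)$ meets every chord in a connected set. As $u$ moves along $\pi(p,q)$, the chord $V(u)$ follows the path from $V(p)$ to $V(q)$ in $\mathcal V$ without backtracking, and likewise for $H(u)$ in $\mathcal H$. Consequently, $d_1(p,q)$ is the $L_1$-length of $\pi(p,q)$, and*
$$d(p,q)\le d_1(p,q)\le\sqrt2\,d(p,q).$$

*Proof.* If a shortest path contains two points of a chord, it contains the segment between them. So $V(u)$ moves continuously and never returns to a point it has left. In a tree, this means that it follows the unique path. The distance it covers is the total width of the segments of $\pi(p,q)$. In the same way, $H(u)$ covers their total height. The width plus the height of a segment is between $1$ and $\sqrt2$ times its length. ∎

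**Spanner construction.** We decompose $\mathcal V$ recursively into *cells*, starting from $\mathcal V$ itself at level $0$. A point $u$ *lies in* a cell $C$ if $V(u)\in C$. Let $Q$ be the set of sites in $C$. If $|Q|\ge2$, choose a centroid node $\lambda$ of $C$, where each node is weighted by its number of sites. The components of $C-\lambda$ are cells of the next level. The cells of level $i$ are thus disjoint, and each contains at most $n/2^i$ sites.

For each cell with $|Q|\ge2$ we build a tree $T_C$ whose vertices are points of $P$. By Lemma 4, the vertical chords that meet a horizontal chord $h$ form a path in $\mathcal V$. The *gate* $s(h)$ is the point of $h$ whose vertical chord is closest to $\lambda$ in $\mathcal V$. Since $\mathcal V$ is a tree,
$$V(s(h))\text{ lies on the path from }V(w)\text{ to }\lambda,\quad\text{for every }w\in h. \tag{1}$$

Take the smallest subtree of $\mathcal H$ that contains $H(p)$ for all $p\in Q$, and suppress all other nodes that have degree two in it. Place each remaining node $h$ at its gate $s(h)$. Attach each site $p\in Q$ as a leaf to the node $H(p)$. Finally, give each edge $(u,v)$ the weight $d_1(u,v)$. The result is $T_C$, which has $O(|Q|)$ vertices.

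Let $\mathcal G_C$ be the spanner of Lemma 2 for the sites $Q$ in $T_C$, where all cells use the same value
$$b=\left\lceil \frac{2n\log_2(2k)}{k}\right\rceil .$$
For every link $(u,v)$ of every $\mathcal G_C$, we add the shortest path $\pi(u,v)$ to our spanner $\mathcal G$. Coinciding points are identified.

**Lemma 5.** *All vertices of $T_C$ lie in $C$. If $p,q\in Q$ and $\pi(p,q)$ meets $\lambda$, then $d_{T_C}(p,q)\le d_1(p,q)$.*

*Proof.* Every node $h$ that we kept is on the path from $H(p)$ to $H(q)$ for some $p,q\in Q$. By Lemma 4, $\pi(p,q)$ meets $h$ in a point $w$, and $w$ lies in $C$ because $C$ is connected. As $\lambda\in C$, property (1) shows that $s(h)$ lies in $C$.

Now let $o\in\pi(p,q)\cap\lambda$, and let $p=u_0,u_1,\dots,u_\ell=q$ be the path in $T_C$. Its inner vertices are gates. The chords $H(u_i)$ appear in order on the path from $H(p)$ to $H(q)$, so
$$\sum_i d_y(u_i,u_{i+1})=d_y(p,q).$$
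This path also contains $H(o)$, say between $H(u_j)$ and $H(u_{j+1})$.

For $i<j$, the chord $H(u_{i+1})$ is on the path from $H(u_i)$ to $H(o)$, so $\pi(u_i,o)$ meets it in a point $w$. By Lemma 4, $V(w)$ is on the path from $V(u_i)$ to $V(o)=\lambda$. By (1), so is $V(u_{i+1})$. Hence
$$d_x(u_i,u_{i+1})=d_x(u_i,o)-d_x(u_{i+1},o).$$
For $i>j$ the same holds with $u_i$ and $u_{i+1}$ exchanged. For $i=j$ we use $d_x(u_j,u_{j+1})\le d_x(u_j,o)+d_x(o,u_{j+1})$. The sum telescopes to
$$\sum_i d_x(u_i,u_{i+1})\le d_x(p,o)+d_x(o,q)=d_x(p,q).$$
Adding the two sums proves the claim. ∎

**Lemma 6.** *For all sites $p,q$ we have $d_{\mathcal G}(p,q)\le2t\,d_1(p,q)\le2\sqrt2\,t\,d(p,q)$. The spanner $\mathcal G$ has size $O(n\log^2n)$ and at most $k$ Steiner points.*

*Proof.* Let $C$ be the deepest cell that contains the distinct sites $p$ and $q$. Its centroid $\lambda$ is on the path from $V(p)$ to $V(q)$, so $\pi(p,q)$ meets $\lambda$. Since $d\le d_1$, no link of $\mathcal G_C$ is longer in $P$ than in $T_C$. Lemmas 2 and 5 give
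$$d_{\mathcal G}(p,q)\le2t\,d_{T_C}(p,q)\le2t\,d_1(p,q),$$
and Lemma 4 gives the second inequality.

Each of the $O(\log n)$ levels contributes $O(n\log n)$ links and at most $2n/b\le k/\log_2(2k)$ Steiner points. A cell of level $i$ receives a Steiner point only if $1<2|Q|/b\le k/2^i$. So at most $\log_2(2k)$ levels contribute Steiner points, for a total of at most $k$. ∎

**Complexity analysis.** We charge the bends of the links to edges of $\mathcal H$, so that the load bound of Lemma 2 applies.

**Lemma 7.** *The complexity of $\mathcal G$ is $O(m(n/k)^{1/t}(\log k)^{1+1/t}+n\log^2n)$.*

*Proof.* Root $\mathcal H$ arbitrarily. Consider a link $(u,u')$ of $\mathcal G_C$, and let $\gamma$ be the path from $H(u)$ to $H(u')$ in $\mathcal H$. Suppose that $\pi(u,u')$ bends at a vertex $v$ of $P$. By Lemmas 4 and 5, $v$ lies in $C$ and $H(v)$ is a node of $\gamma$.

The link meets the highest node of $\gamma$ in a point or a segment, so at most two of its bends are on that chord. For every other bend $v$, the path $\gamma$ contains the edge from $H(v)$ to its parent. This edge is part of a single edge of $T_C$, which the link uses. So if $\mathcal G_C$ has load $L$, each vertex $v$ is such a bend for at most $L$ links.

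Let $m_C$ be the number of vertices of $P$ in $C$. We conclude that the links of $\mathcal G_C$ have at most $Lm_C$ segments, plus three per link. At level $i$ we have $L=O(\min\{b,n/2^i\}^{1/t})$ and $\sum_Cm_C\le m$. The total is therefore
$$O\Big(\sum_{i:\,2^i\le k}m\,b^{1/t}+\sum_{i:\,2^i>k}m\,(n/2^i)^{1/t}+n\log^2n\Big).$$
The first sum has $O(\log k)$ terms, with $b=O((n/k)\log k)$. The second is a geometric series of value $O(m(n/k)^{1/t})$. ∎

**Running time.** We use three standard tools. The vertical and horizontal decompositions of $P$ can be computed in $O(m)$ time [7]. After linear preprocessing, a planar subdivision supports point location in logarithmic time [13], and a tree supports lowest common ancestor (LCA) queries in constant time [11].

By locating the sites and sorting them within their trapezoids, we obtain $\mathcal V$ and $\mathcal H$ in $O(m+n\log(m+n))$ time. Finding the cells takes $O(m+n)$ time per level.

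To build $T_C$, sort the nodes $H(p)$, $p\in Q$, in preorder. The branching nodes are among the LCAs of consecutive ones, which gives the shape of $T_C$ in $O(|Q|\log|Q|)$ time. To find a gate $s(h)$, locate the two endpoints of $h$ in $\mathcal V$. The point closest to $\lambda$ on the path between them follows from $O(1)$ LCA queries, and so does each edge weight. Including the application of Lemma 2, a cell takes $O(|Q|\log(m+n))$ time.

As $\log(m+n)=O(\log n+m/n)$, all links are found in $O(n\log^2n+m\log n)$ time. If they are to be reported as paths, Lemma 10 does so with the same preprocessing time and $O(K)$ further time. Together with Lemmas 6 and 7, this proves the main theorem.

**Theorem 8.** *Given $n$ sites in a simple polygon with $m$ vertices, and an integer $1\le k\le n$, one can compute in $O(n\log^2n+m\log n+K)$ time a geodesic $2\sqrt2\,t$-spanner that has at most $k$ Steiner points, size $O(n\log^2n)$, and complexity $O(m(n/k)^{1/t}(\log k)^{1+1/t}+n\log^2n)$.*

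**A smaller spanning ratio.** In [4, 5], a ratio below $2\sqrt2\,t$ is obtained only for relaxed spanners. Our factor $\sqrt2$ comes only from the choice of axes, so we can reduce it by averaging while all links remain shortest paths.

**Corollary 9.** *For every constant $\varepsilon>0$, Theorem 8 holds with spanning ratio $(8/\pi+\varepsilon)t$, where $8/\pi<2.55$.*

*Proof.* For a constant $r$, take the union of the spanners for the $r$ coordinate systems rotated by $j\pi/(2r)$, $0\le j<r$. Give each of them $\lfloor k/r\rfloor$ Steiner points. If $k<r$, use $b=2n$ instead, which places none and gives complexity $O(mn^{1/t}+n\log^2n)$.

The function $|\cos\theta|+|\sin\theta|$ is Lipschitz, and has period $\pi/2$ and mean $4/\pi$. So the $L_1$-length of any segment, averaged over the $r$ systems, is at most $4/\pi+O(1/r)$ times its length. Summing over the segments of $\pi(p,q)$ shows that $d_1(p,q)\le(4/\pi+O(1/r))\,d(p,q)$ in at least one system. Apply Lemma 6 in that system, with $r$ large enough. ∎

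## 4 Future work

The factor $(\log k)^{1+1/t}$ in Theorem 8 arises because each of the top $\log k$ levels has its own Steiner points. Can the levels share them, so that polygons match the bound for trees? It would also be interesting to find a substitute for Lemma 4 in polygons with holes, where the chords no longer form trees.

## A Reporting the links as paths

The shortest path data structure of [9] spends $O(\log m)$ time per link on top of the output, which is slightly more than Theorem 8 allows. This overhead is not discussed in [5]. We avoid it using three standard facts about a segment $aa'$ and a point $p$ in a simple polygon.

- The shortest path map of $a$ can be built in time linear in the size of the polygon [7, 10]. After point location, it gives the first segment of $\pi(p,a)$.
- The paths $\pi(p,a)$ and $\pi(p,a')$ share a prefix and then form a *funnel*. The extensions of the funnel's segments cut $aa'$ into closed intervals, one for each funnel vertex $v$, in order along the funnel. For $z$ in the interval of $v$, the path $\pi(p,z)$ is $\pi(p,v)$ followed by $vz$ [10, 15].
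- The function $z\mapsto d(p,z)$ is convex on $aa'$ [16].

**Lemma 10.** *Let $X$ be a set of at most $2n$ points in $P$. After $O(n\log^2n+m\log n)$ preprocessing time, we can report $\pi(p,q)$, for any distinct $p,q\in X$, in time linear in its number of segments.*

*Proof.* Compute the cells of Section 3 with $X$ as the set of sites. For a cell $C$ with centroid $\lambda=aa'$, the trapezoids of $C$ form a simple polygon. By Lemma 4, it contains the shortest paths between the points in $C$. Build the shortest path maps of $a$ and $a'$ in this polygon. For each polygon vertex and each point of $X$ in $C$, store the first segments of its paths to $a$ and $a'$. The cells of one level share no trapezoid, so a level takes $O(m+n\log(m+n))$ time.

Given $p$ and $q$, an LCA query in the recursion tree finds the deepest cell that contains both. Its centroid $\lambda$ meets $\pi(p,q)$. The convex function $\varphi(z)=d(p,z)+d(z,q)$ on $\lambda$ therefore attains its minimum exactly on $\pi(p,q)\cap\lambda$.

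For $j=1,2,4,\dots$, follow the first $j$ segments of the four paths from $p$ and $q$ to $a$ and $a'$. In both funnels, this gives the intervals of the vertices reached by fewer than $j$ segments. Let $I\subseteq\lambda$ be the interval, possibly empty, that is covered in both funnels. On $I$, the function $\varphi$ has $O(j)$ parts of the form $\text{const}+|vz|+|zw|$, so we find a minimizer $z$ on $I$ in $O(j)$ time. If $I$ contains a neighborhood of $z$ in $\lambda$, then by convexity $z$ is a global minimizer. In that case we stop, and report $\pi(p,v)$, $vz$, $zw$, and $\pi(w,q)$, merging collinear segments.

Suppose that $\pi(p,q)$ has $\kappa$ segments. If the interval of a vertex $v$ in the funnel of $p$ contains a global minimizer, then $\pi(p,v)$ is a subpath of $\pi(p,q)$, and so has at most $\kappa$ segments. The same holds for $q$. Once $j>\kappa$, the interval $I$ thus contains a neighborhood of every global minimizer, and we stop. The total time is $O(\kappa)$. ∎
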